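\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CV}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The complex quadric and the Bellows conjecture]{The complex quadric and the Bellows conjecture in odd-dimensional Lobachevsky spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The \textit{Bellows conjecture} asserts that a polyhedron with rigid faces cannot change its volume by flexing. For bounded polyhedra in Lobachevsky spaces of odd dimension $n\ge 3$ it was proved by Gaifullin (2015), and a different proof, valid for all $n\ge 3$, was found by Li (2026). We give a short proof of Gaifullin's theorem, degenerate faces included. It rests on the fact that the complexified Lobachevsky space retracts onto a sphere, over which the volume form has a purely imaginary integral when $n$ is odd. The other tools are Stokes' theorem and the maximum principle on a compact Riemann surface.
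\end{abstract}

\maketitle

\section{Introduction}

Consider a closed oriented polyhedral hypersurface in the Euclidean space~$\E^n$, the sphere~$\bS^n$, or the Lobachevsky space~$\Lambda^n$ of curvature~$-1$. A \textit{flexion} of it is a continuous deformation in which every face moves as a rigid body. The hypersurface is a \textit{flexible polyhedron} if it has flexions other than motions of the whole space. Self-intersections are permitted. The enclosed volume is then counted with multiplicities and is called the \textit{generalized oriented volume}. A hinged polygon can easily change its area, so we take $n\ge 3$ throughout.

The earliest flexible polyhedra are the self-intersecting octahedra of Bricard~\cite{Bri97}, and the first embedded one is due to Connelly~\cite{Con77}. Examples in all three geometries and in all dimensions were given by Gaifullin~\cite{Gai13}. The \textit{Bellows conjecture}~\cite{Con78} predicts that flexions preserve the volume. Sabitov~\cite{Sab96} proved it in~$\E^3$, see also~\cite{CSW97}, and Gaifullin~\cite{Gai11},~\cite{Gai12} proved it in~$\E^n$ for $n\ge 4$. It fails in spheres~\cite{Ale97},~\cite{Gai15a}. Our purpose is to give a short proof of the main result of~\cite{Gai15b}.

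\begin{theorem}[Gaifullin]\label{theorem_main}
Let $n\ge 3$ be odd. Then no flexion of a bounded polyhedron in~$\Lambda^n$ changes its generalized oriented volume.
\end{theorem}

Precise definitions, and a precise form of this statement (Theorem~\ref{theorem_main2}), are given in Section~\ref{section_def}.

We know of two earlier proofs. In~\cite{Gai15b} the volume is continued analytically to a complexified configuration space. Two branches of it differ by a real constant, by Schl\"afli's formula. This constant is also shown to be purely imaginary, so the volume is single-valued, and a Liouville-type theorem makes it constant. The difficult step is to show that the constant is imaginary. For this the polyhedron is cut into simplices, and the monodromy of the volume of a simplex is analysed by a double induction, on the dimension and on a unipotent filtration~\cite[Sects.~2--6]{Gai15b}. Li~\cite{Li26a} instead restricts Schl\"afli's differential to an algebraic curve and shows that its residues vanish. He attaches lattices over~$\C[[s]]$ to the facets, and uses Bruhat--Tits trees to assemble the faces of codimension~$2$ into cycles that can be realized in~$\Lambda^{n-2}$. Both proofs first assume that the faces are non-degenerate, and then remove this assumption by subdividing and regluing the polyhedron.

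We keep Gaifullin's plan of playing real periods against imaginary ones and, like Li, we work on algebraic curves. The difference is that the polyhedron is never cut into pieces. Extend the Lorentzian product
$$
\langle z,z'\rangle=z_0z'_0-z_1z'_1-\cdots-z_nz'_n
$$
bilinearly to~$\C^{n+1}$, and consider the quadric
$$
Q=\{z\in\C^{n+1}\mid\langle z,z\rangle=1\}.
$$
Its real points with $z_0>0$ form the space~$\Lambda^n$. The volume form of~$\Lambda^n$ is the restriction of the $n$-form~$\omega$ on~$Q$ given by
\begin{equation}\label{eq_omega}
\omega(\xi_1,\ldots,\xi_n)=\det(z,\xi_1,\ldots,\xi_n),\qquad \xi_j\in T_zQ=z^{\perp}.
\end{equation}
This form is holomorphic and $\dim_{\C}Q=n$, so it is closed. By a \textit{chain} we always mean a smooth singular chain with integer coefficients. The following elementary fact takes the place of both the monodromy theorem and the lattices.

\begin{propos}\label{propos_key}
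Let $n\ge 3$ be odd. Then every $(n-1)$-cycle~$Z$ in~$Q$ is the boundary of an $n$-chain~$C$, and the number
$$
W(Z)=\Re\int_C\omega
$$
does not depend on the choice of~$C$.
\end{propos}

If the facets of a polyhedron are moved by complex isometries and still fit together, they form a cycle in~$Q$. Thus the real part of the volume is single-valued from the outset. By Schl\"afli's formula, it changes by a real linear combination of the increments of the arguments of certain polynomials. On an algebraic curve, such a combination can be single-valued only if it is constant. This proves the theorem. We describe a configuration by the isometries applied to the facets, not by the positions of the vertices, and because of this no reduction to non-degenerate faces is needed.

The ingredients have a history. The quadric~$Q$ is used in Gaifullin's work on polyhedra with short edges~\cite{Gai17}. The principle behind Proposition~\ref{propos_key}, that in odd dimensions hyperbolic volume is the part of a complex period unaffected by its indeterminacy, is familiar from the Cheeger--Simons classes~\cite{ChSi85},~\cite{Dup87} and from the work of Goncharov~\cite{Gon99}. Differential-geometric proofs of formulae of Schl\"afli type can be found in~\cite{Ale85},~\cite{AlRi98},~\cite{RiSc00}, and the primitive~$\eta_A$ in our proof is, up to a factor, Komar's form of a Killing field~\cite{Kom59}. Our contribution is to apply that principle to the complexified polyhedron as a whole.

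\begin{remark}
Li's method gives more than Theorem~\ref{theorem_main}: it covers even $n\ge 4$, and in~\cite{Li26b} he also treats ideal vertices. We do not reprove these results.
\end{remark}

Section~\ref{section_key} proves Proposition~\ref{propos_key}, and Section~\ref{section_def} fixes the definitions. The complex configuration space is introduced in Section~\ref{section_config}, and Schl\"afli's formula is proved for it in Section~\ref{section_Schlaefli}. Section~\ref{section_proof} completes the argument. No result on flexible polyhedra or on volumes of simplices is assumed.

\section{Proof of Proposition~\ref{propos_key}}\label{section_key}

Write $z=(w_0,iw_1,\ldots,iw_n)$ and $w=x+iy$, where $x,y\in\R^{n+1}$. In terms of the Euclidean product, $Q$ is given by $|x|^2-|y|^2=1$ and $x\cdot y=0$. As $s$ decreases from~$1$ to~$0$, the mappings
$$
(x,y)\mapsto\left(\sqrt{1+s^2|y|^2}\,\frac{x}{|x|}\,,\ sy\right)
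$$
form a deformation retraction of~$Q$ onto the sphere $S=\{|x|=1,\ y=0\}$. Hence $H_{n-1}(Q;\Z)=0$, and the chain~$C$ exists. Two choices of~$C$ differ by an $n$-cycle, which is homologous to an integer multiple of~$S$. By~\eqref{eq_omega}, the restriction of~$\omega$ to~$S$ is $i^n$ times the usual volume form of the unit sphere. So the two integrals of~$\omega$ differ by an integer multiple of $i^n\vol(\bS^n)$. For odd~$n$ this number has zero real part.\qed

\section{Polyhedra, flexions, and volume}\label{section_def}

We follow the conventions of~\cite[Sect.~7]{Gai15b}. A triangulation of the faces of a polyhedron is carried along by any flexion, so it is enough to consider simplicial polyhedra.

Let $K$ be an oriented $(n-1)$-dimensional pseudo-manifold. We need only the following properties. First, $K$ is a finite simplicial complex that is the union of its $(n-1)$-simplices, called \textit{facets}. Second, the facets are oriented, and every $(n-2)$-simplex, called a \textit{ridge}, lies in exactly two facets, which induce opposite orientations on it. We orient each ridge~$F$ arbitrarily. Let $F^+$ be the facet inducing the chosen orientation on~$F$, and let $F^-$ be the other facet containing~$F$.

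Fix an order of the vertices of~$K$. Then a mapping $f\colon K\to Q$ that is smooth on each simplex takes every oriented simplex~$\rho$ to a chain~$f(\rho)$, and this correspondence commutes with the boundary operator. The sum of the chains~$f(\sigma)$ over all facets~$\sigma$ is a cycle, which we denote by~$f(K)$.

\begin{defin}
A \textit{bounded polyhedron} of combinatorial type~$K$ is a mapping $P\colon K\to\Lambda^n$ that is \textit{pseudo-linear} on each simplex. This means that, in barycentric coordinates,
$$
P\Bigl(\sum\beta_jv_j\Bigr)=\frac{b}{\sqrt{\langle b,b\rangle}}\,,\qquad\text{where } b=\sum\beta_jP(v_j).
$$
A \textit{flexion} is a continuous family~$P_t$ of such polyhedra, parametrized by an interval, in which the length of each edge does not depend on~$t$.
\end{defin}

The images of the vertices are arbitrary points of~$\Lambda^n$. In particular, faces may be degenerate.

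Choose a point $o\in\Lambda^n$, and let $C_P$ be the cone over~$P(K)$ with apex~$o$, regarded as a chain of pseudo-linear $n$-simplices. The \textit{generalized oriented volume}~$\CV(P)$ is the sum of the oriented volumes of these simplices, that is, $\CV(P)=\int_{C_P}\omega$. It depends continuously on the vertices of~$P$. Since this integral is real and $\partial C_P=P(K)$, for odd~$n$ we have
\begin{equation}\label{eq_VW}
\CV(P)=W(P(K)).
\end{equation}

We shall prove Theorem~\ref{theorem_main} in the following form.

\begin{theorem}\label{theorem_main2}
Let $n\ge 3$ be odd, and let $P\colon K\to\Lambda^n$ be a bounded polyhedron. Then $\CV$ takes only finitely many values on the bounded polyhedra of combinatorial type~$K$ that have the same edge lengths as~$P$. Consequently, $\CV(P_t)$ is constant for every flexion~$P_t$.
\end{theorem}

\section{The complex configuration space}\label{section_config}

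From now on the polyhedron~$P$ is fixed. Let $G$ be the group of complex linear transformations of~$\C^{n+1}$ that preserve~$\langle\cdot,\cdot\rangle$ and have determinant~$1$. Let $\Sigma$ be the set of all families $g=(g_{\sigma})$ of elements of~$G$, indexed by the facets of~$K$, such that
$$
g_{\sigma}P(v)=g_{\tau}P(v)\qquad\text{whenever $v$ is a common vertex of $\sigma$ and $\tau$.}
$$
This is a complex affine algebraic set, possibly reducible and singular. If $x\in\sigma\cap\tau$, then $P(x)$ is a linear combination of the images of the common vertices, so $g_{\sigma}P(x)=g_{\tau}P(x)$. Thus every $g\in\Sigma$ defines a mapping
$$
P_g\colon K\to Q,\qquad P_g(x)=g_{\sigma}P(x)\quad\text{for }x\in\sigma.
$$

\begin{lem}\label{lem_real}
Every bounded polyhedron $P'\colon K\to\Lambda^n$ with the same edge lengths as~$P$ equals~$P_g$ for some $g\in\Sigma$.
\end{lem}

\begin{proof}
Let $\sigma$ be a facet. The images of its $n$ vertices under~$P$ and under~$P'$ have the same pairwise distances. Hence some isometry of~$\Lambda^n$ takes the former to the latter. It is the restriction of a linear transformation~$g_{\sigma}$ preserving~$\langle\cdot,\cdot\rangle$. Any $n$ points of~$\Lambda^n$ lie in a hyperplane, so after composing with a reflection, if necessary, we have $\det g_{\sigma}=1$. By pseudo-linearity, $P'=g_{\sigma}P$ on~$\sigma$.
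\end{proof}

Next we introduce the complex analogues of dihedral angles. For a ridge~$F$, let $E_F\subset\R^{n+1}$ be the linear span of the images of its $n-1$ vertices under~$P$. We call~$F$ \textit{non-degenerate} if $\dim E_F=n-1$, and \textit{degenerate} otherwise.

Let $F$ be non-degenerate. Since $E_F$ contains a point of~$\Lambda^n$, its orthogonal complement in~$\R^{n+1}$ is a negative definite plane. Choose a basis $e,f$ of this plane with $\langle e,e\rangle=\langle f,f\rangle=-1$ and $\langle e,f\rangle=0$, and put
$$
p=e+if,\qquad q=e-if.
$$
Then $\langle p,p\rangle=\langle q,q\rangle=0$ and $\langle p,q\rangle=-2$. For $g\in\Sigma$, the transformation $g_{F^-}^{-1}g_{F^+}^{\vphantom{-1}}$ is the identity on~$E_F$. Hence it restricts to an isometry of determinant~$1$ of the plane $\C p\oplus\C q$. The only isotropic lines in this plane are $\C p$ and~$\C q$, and an isometry interchanging them has determinant~$-1$. Therefore
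\begin{equation}\label{eq_lambda}
g_{F^+}p=\lambda_F\,g_{F^-}p,\qquad g_{F^+}q=\lambda_F^{-1}\,g_{F^-}q
\end{equation}
for a non-zero complex number $\lambda_F=\lambda_F(g)$. The formula $\lambda_F=-\frac12\langle g_{F^+}p,g_{F^-}q\rangle$ shows that $\lambda_F$ is a polynomial in the entries of~$g$.

Finally, let $V_F$ be the integral over~$P(F)$ of the $(n-2)$-form
$$
(\xi_1,\ldots,\xi_{n-2})\mapsto\det(e,f,z,\xi_1,\ldots,\xi_{n-2}).
$$
Up to sign, $V_F$ is the volume of the ridge. All that we shall use is that it is a \textit{real} constant.

\section{Schl\"afli's formula for complex flexions}\label{section_Schlaefli}

Let $\gamma\colon t\mapsto g(t)$, $t\in[0,1]$, be a path in~$\Sigma$ whose matrix entries are smooth functions of~$t$. The homotopy $(t,x)\mapsto P_{g(t)}(x)$, with the standard triangulation of $[0,1]\times K$, defines an $n$-chain~$T_{\gamma}$ in~$Q$ such that
\begin{equation}\label{eq_trace}
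\partial T_{\gamma}=P_{g(1)}(K)-P_{g(0)}(K).
\end{equation}

\begin{lem}\label{lem_Schlaefli}
We have
$$
\int_{T_{\gamma}}\omega=\int_{\gamma}\theta,\qquad\text{where}\quad
\theta=\frac{1}{(n-1)\,i}\sum_F V_F\,\frac{d\lambda_F}{\lambda_F}\,,
$$
and the sum is over all non-degenerate ridges.
\end{lem}

\begin{proof}
For an operator~$A$ on~$\C^{n+1}$ that is skew-symmetric with respect to~$\langle\cdot,\cdot\rangle$, define an $(n-1)$-form on~$Q$ by
$$
\varphi_A(\xi_1,\ldots,\xi_{n-1})=\det(z,Az,\xi_1,\ldots,\xi_{n-1}).
$$
The operators $A_{\sigma}=g_{\sigma}^{-1}\dot g_{\sigma}$ are skew-symmetric. Since $\det g_{\sigma}=1$, formula~\eqref{eq_omega} gives
\begin{equation}\label{eq_flux}
\int_{T_{\gamma}}\omega=\int_0^1\Biggl(\sum_{\sigma}\int_{P(\sigma)}\varphi_{A_{\sigma}}\Biggr)dt.
\end{equation}

We first find a primitive of~$\varphi_A$. Identify skew-symmetric operators with bivectors by the rule $(a\wedge b)z=\langle a,z\rangle b-\langle b,z\rangle a$. Define an $(n-2)$-form~$\eta_A$, depending linearly on~$A$, by
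$$
\eta_{a\wedge b}(\xi_1,\ldots,\xi_{n-2})=\det(a,b,z,\xi_1,\ldots,\xi_{n-2}).
$$
If $z\in Q$ and $\xi$ stands for a list of $n-1$ vectors in~$z^{\perp}$, then
$$
\frac{d\eta_{a\wedge b}(\xi)}{n-1}=\det(a,b,\xi)
=\langle a,z\rangle\det(z,b,\xi)-\langle b,z\rangle\det(z,a,\xi)=\varphi_{a\wedge b}(\xi).
$$
The middle equality is the expansion of $\det(a-\langle a,z\rangle z,\ b-\langle b,z\rangle z,\ \xi)=0$, which holds because all $n+1$ columns lie in the $n$-dimensional space~$z^{\perp}$. Thus $d\eta_A=(n-1)\varphi_A$ on~$Q$ for all~$A$. By Stokes' theorem,
\begin{equation}\label{eq_Stokes}
\sum_{\sigma}\int_{P(\sigma)}\varphi_{A_{\sigma}}=\frac{1}{n-1}\sum_F\int_{P(F)}\bigl(\eta_{A_{F^+}}-\eta_{A_{F^-}}\bigr),
\end{equation}
where $F$ runs over all ridges.

In an integral over~$P(F)$, the $n-1$ vectors $z,\xi_1,\ldots,\xi_{n-2}$ lie in~$E_F$. If $F$ is degenerate, they are linearly dependent, and the integral vanishes. Let $F$ be non-degenerate. Then $\det(a,b,z,\xi_1,\ldots,\xi_{n-2})$ depends only on the classes of $a$ and~$b$ modulo $E_F\otimes\C$. So we may replace $a$ with $-\langle a,e\rangle e-\langle a,f\rangle f$, and similarly for~$b$. This gives
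$$
\int_{P(F)}\eta_{a\wedge b}=\bigl(\langle a,e\rangle\langle b,f\rangle-\langle b,e\rangle\langle a,f\rangle\bigr)V_F .
$$
Hence, for every skew-symmetric~$A$,
$$
\int_{P(F)}\eta_A=\langle Ae,f\rangle\,V_F=\frac{i}{2}\,\langle Ap,q\rangle\,V_F .
$$
On the other hand, \eqref{eq_lambda} implies that
$$
\langle A_{F^+}p,q\rangle=\langle\dot g_{F^+}p,\,g_{F^+}q\rangle
=\bigl\langle\dot\lambda_F\,g_{F^-}p+\lambda_F\,\dot g_{F^-}p,\ \lambda_F^{-1}g_{F^-}q\bigr\rangle
=-2\,\frac{\dot\lambda_F}{\lambda_F}+\langle A_{F^-}p,q\rangle.
$$
Therefore the integral over~$P(F)$ in~\eqref{eq_Stokes} equals $-iV_F\dot\lambda_F/\lambda_F$. Substituting into~\eqref{eq_flux}, we obtain the lemma.
\end{proof}

\section{Proof of Theorem~\ref{theorem_main2}}\label{section_proof}

For $g\in\Sigma$, put $W(g)=W(P_g(K))$. This number is well defined by Proposition~\ref{propos_key}. If a chain~$C$ has boundary $P_{g(0)}(K)$, then $C+T_{\gamma}$ has boundary $P_{g(1)}(K)$, by~\eqref{eq_trace}. So Lemma~\ref{lem_Schlaefli} gives
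\begin{equation}\label{eq_dW}
W(g(1))-W(g(0))=\Re\int_{\gamma}\theta
\end{equation}
for every smooth path~$\gamma$ in~$\Sigma$. We claim that $W$ is constant on each irreducible component of~$\Sigma$.

Let $g'$ and~$g''$ be distinct points of one component. We use the standard fact that any two distinct points of an irreducible complex algebraic variety lie on an irreducible algebraic curve contained in it, see~\cite[Sect.~6]{Mum70}. Let $Y$ be the normalization of such a curve through $g'$ and~$g''$. Then $Y$ is a compact connected Riemann surface~$\overline{Y}$ with finitely many points removed. It comes with a holomorphic mapping $Y\to\Sigma$ whose image contains $g'$ and~$g''$ and whose coordinates are meromorphic on~$\overline{Y}$. Thus the polynomials~$\lambda_F$ become meromorphic functions on~$\overline{Y}$ with no zeros or poles in~$Y$, and the function
$$
u=\sum_FV_F\log|\lambda_F|
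$$
is harmonic on~$Y$. Here and below $F$ runs over the non-degenerate ridges.

Let $s$ be a local coordinate centred at a point of $\overline{Y}\setminus Y$. Write $\lambda_F=s^{k_F}h_F(s)$, where $k_F\in\Z$, and $h_F$ is holomorphic and non-zero at $s=0$. Apply~\eqref{eq_dW} to the image in~$\Sigma$ of a small circle $|s|=\varepsilon$. The path is closed and the numbers~$V_F$ are real, so
\begin{equation}\label{eq_residue}
0=\Re\oint\theta=\frac{2\pi}{n-1}\sum_Fk_FV_F .
\end{equation}
Hence the terms with $\log|s|$ in~$u$ cancel, and $u=\sum_F V_F\log|h_F|$ near $s=0$. It follows that $u$ extends to a harmonic function on~$\overline{Y}$. By the maximum principle, $u$ is constant. Consequently,
$$
\sum_FV_F\,\frac{d\lambda_F}{\lambda_F}=2\,\partial u=0
$$
on~$Y$, where $\partial u$ is the $(1,0)$-part of~$du$. So the pullback of~$\theta$ to~$Y$ vanishes. Applying~\eqref{eq_dW} to the image of a smooth path in~$Y$ from a pre-image of~$g'$ to a pre-image of~$g''$, we get $W(g')=W(g'')$, as claimed.

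The set~$\Sigma$ has finitely many irreducible components, so $W$ takes finitely many values on it. By Lemma~\ref{lem_real} and formula~\eqref{eq_VW}, these values include the volume of every bounded polyhedron of combinatorial type~$K$ with the same edge lengths as~$P$. Finally, for a flexion~$P_t$, the function $\CV(P_t)$ is continuous on an interval and takes finitely many values. Hence it is constant. This proves Theorems~\ref{theorem_main2} and~\ref{theorem_main}.\qed

\begin{remark}
The parity of~$n$ was used only through the last sentence of Section~\ref{section_key}. For even~$n$ the periods of~$\omega$ are real, and in place of~\eqref{eq_residue} we learn only that $\frac{2\pi}{n-1}\sum_F k_FV_F$ is an integer multiple of~$\vol(\bS^n)$. No more can be expected from this argument alone, since it applies equally to polygons in~$\Lambda^2$, whose areas do vary.
\end{remark}

\end{document}
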